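\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathscr{L}^{\alpha/2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A nonlocal Widder theorem without regularity assumptions]{A Widder theorem for the nonlocal heat equation without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-negative function which satisfies
$$u_t+(-\Delta)^{\alpha/2}u=0,\qquad 0<\alpha<2,$$
at each point of $\R^n\times(0,T)$, in the principal value sense, is the convolution of the fractional heat kernel $P_t$ with a measure. If $u(x,t)$ has a finite limit $u_0(x)$ as $t\downarrow0$ for each fixed $x$, then
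$$u(x,t)=\int_{\R^n}P_t(x-y)u_0(y)\,dy .$$
Neither $u$ nor $u_t$ is assumed to be continuous, locally bounded or locally integrable in $(x,t)$. This removes all the regularity hypotheses from the theorem of Barrios, Peral, Soria and Valdinoci. The result holds for every even kernel comparable to that of the fractional Laplacian, and under a one-sided bound weaker than positivity. For functions continuous in $t$, the equation may be omitted on a Borel set of times if and only if this set is countable.
\end{abstract}

\maketitle

\section{Introduction}

A solution of the heat equation in a strip is not determined by its initial values. Widder \cite{W} discovered that a sign condition restores uniqueness:

\medskip
{\it A non-negative classical solution of $u_t=\Delta u$ in $\R^n\times(0,T)$ which is continuous up to $t=0$ is the convolution of $u(\cdot,0)$ with the Gaussian kernel.}
\medskip

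The counterpart for the nonlocal heat equation
\begin{equation}\label{frac}
u_t+(-\Delta)^{\alpha/2}u=0\quad\mbox{in }\R^n\times(0,T),\qquad 0<\alpha<2,
\end{equation}
is due to Barrios, Peral, Soria and Valdinoci \cite{BPSV}. They proved that a function $u\ge0$ is the convolution of $u(\cdot,0)$ with the fractional heat kernel if it is a \emph{strong solution}, which means that
\begin{itemize}
\item[i)] $u_t$ is continuous in $\R^n\times(0,T)$;
\item[ii)] $u$ is continuous in $\R^n\times[0,T)$;
\item[iii)] equation \eqref{frac} holds at every point, in the principal value sense.
\end{itemize}

Bonforte, Sire and V\'azquez \cite{BSV} then treated distributional solutions with measures as initial data. Gonz\'alvez, Quir\'os, Soria and Vondra\v cek \cite{GQSV} extended the theory to a large class of L\'evy operators. Their theorem for classical solutions asks for the continuity of $u$ and $u_t$, and also for the local integrability in $(x,t)$ of the singular integral of the absolute second differences of $u$. Liao and Weidner \cite{LW} dealt with measurable coefficients, for solutions in the local energy class. In each of these works the solution belongs from the start to a function space in which a maximum principle or an integration by parts is available.

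In this paper we prove that no such hypothesis is needed: \emph{positivity and} iii) \emph{alone give the representation formula}. We work with the equation
\begin{equation}\label{eq}
u_t=Lu,\qquad Lf(x):=\lim_{\eps\to0}\int_{\eps<|y|<1/\eps}\big(f(x+y)-f(x)\big)K(y)\,dy,
\end{equation}
where the principal value is the two-sided one used in \cite{BPSV}, and $K$ is measurable with
\begin{equation}\label{K}
K(y)=K(-y),\qquad \lambda|y|^{-n-\alpha}\le K(y)\le\Lambda|y|^{-n-\alpha}
\end{equation}
for some $0<\lambda\le\Lambda$. Equation \eqref{frac} corresponds to a multiple of $|y|^{-n-\alpha}$. The heat kernel of $L$ is the probability density
$$P_t(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi-t\Psi(\xi)}\,d\xi,\qquad \Psi(\xi)=\int_{\R^n}(1-\cos(\xi\cdot y))K(y)\,dy .$$
By \cite{BG} for \eqref{frac}, and by \cite[Theorem 1.1]{CK} and scaling in general,
\begin{equation}\label{P}
\frac{c\,t}{(t^{1/\alpha}+|x|)^{n+\alpha}}\le P_t(x)\le \frac{C\,t}{(t^{1/\alpha}+|x|)^{n+\alpha}},\qquad x\in\R^n,\ t>0 .
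\end{equation}
Two notions of solution will be used.

\subsection*{Weak solutions}
Let $w(x)=(1+|x|)^{-n-\alpha}$ and let $\La$ be the space of measurable functions with
$$\|f\|:=\int_{\R^n}|f|\,w\,dx<\infty .$$
We write $v(t)=v(\cdot,t)$. If $I$ is an open interval and $v\in L^1_\loc(I;\La)$, we denote by $Hv$ the distribution
$$\langle Hv,\psi\rangle=-\iint v\,(\psi_t+L\psi)\,dx\,dt,\qquad \psi\in C_c^\infty(\R^n\times I).$$
We call $v$ a weak solution if $Hv=0$. Inequalities for $Hv$ in an open set are always meant in the sense of distributions.

\subsection*{Pointwise solutions}
A real function on $\R^n\times I$ is a \emph{Carath\'eodory function} if it is measurable in $x$ for each $t$ and continuous in $t$ for each $x$. Such a function is jointly measurable. We say that $Lf(x)$ \emph{exists} if the integrals in \eqref{eq} converge absolutely and have a finite limit.

\begin{definition}\label{def}
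Let $\Sigma\subset(0,T)$. A Carath\'eodory function $u$ on $\R^n\times(0,T)$ is a pointwise solution of \eqref{eq} outside $\Sigma$ if $u_t(x,t)$ and $Lu(x,t)$ exist and are equal for every $x\in\R^n$ and every $t\in(0,T)\setminus\Sigma$.
\end{definition}

When $\Sigma=\emptyset$ the Carath\'eodory property follows from the existence of $u_t$ and $Lu$, so the definition is exactly condition iii). Our main result is the following.

\begin{theorem}\label{MAIN}
Let $u\ge0$ be a pointwise solution of \eqref{eq} outside a countable, possibly empty, set of times. Then there is a unique Radon measure $\mu$ with $\int w\,d|\mu|<\infty$ such that
\begin{equation}\label{rep}
u(x,t)=\int_{\R^n}P_t(x-y)\,d\mu(y)\qquad\mbox{for every }(x,t)\in\R^n\times(0,T),
\end{equation}
and $\mu\ge0$. If $u_0(x):=\liminf_{t\downarrow0}u(x,t)$ is finite for every $x$, then $d\mu=u_0\,dx$.

The same holds, with a signed measure $\mu$, if the condition $u\ge0$ is replaced by
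\begin{equation}\label{sign}
\inf_{B_R\times(0,T')}u>-\infty\quad\mbox{and}\quad\sup_{0<t<T'}\|u_-(t)\|<\infty\qquad\mbox{for all }R>0,\ T'<T.
\end{equation}
\end{theorem}

Thus i) can be deleted from the theorem of \cite{BPSV}, and ii) can be reduced to the requirement that $u(x,t)\to u(x,0)$ for each $x$. For kernels satisfying \eqref{K}, the continuity and integrability hypotheses on classical solutions in \cite{GQSV} are also superfluous. We shall see that the theorem fails if the equation is omitted on any uncountable Borel set of times or at a single value of $x$. It also fails if the finiteness of $u_0$ is omitted at a single point, or if no lower bound is imposed.

The main task is to prove that $u$ is continuous. The equation at $(x,t)$ involves the values of $u$ on one horizontal hyperplane and one vertical line only, with no uniformity in the point, and a discontinuous function need not attain its extrema. We apply Baire's theorem to the set where continuity fails. This scheme goes back to the Looman--Menchoff theorem (see \cite{Saks}) and to Tolstov's theorem \cite{T} that bounded functions satisfying Laplace's equation at every point of a plane domain are harmonic. Bourgain \cite{B} used a category argument for a Laplacian defined through mean values. For the classical heat equation, initial values taken along vertical lines were studied by Gehring \cite{G} and Shapiro \cite{Sh}. Here the scheme is completed by two new ingredients, an upper bound near an arbitrary closed singular set (Lemma \ref{bound}) and a removability result (Lemma \ref{remov}). The second is a nonlocal phenomenon, see Remark \ref{local}.

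Section \ref{s2} contains the representation formula and some local estimates for weak solutions. In Section \ref{s3} we prove that pointwise solutions are continuous and deduce Theorem \ref{MAIN}. The examples are collected in Section \ref{s4}.

\section{Representation and estimates for weak solutions}\label{s2}

The results of this section are variants of known ones, which we prove in the form needed later. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n,\alpha,\lambda,\Lambda$. The class \eqref{K} is invariant under the scaling $(x,t)\mapsto(rx,r^\alpha t)$. We write $z=(x,t)$ and $z_j=(x_j,t_j)$, and we denote by $v^*(z)$ and $v_*(z)$ the essential upper and lower limits of $v$ at $z$. We set
$$\Delta_yf(x)=f(x+y)+f(x-y)-2f(x),\qquad N_rf(x)=\int_{\R^n}|f(x+ry)|\,w(y)\,dy .$$
On functions of $(x,t)$ these operators act in $x$. Clearly
$$\fint_{B_{3r}(x)}|f|\le CN_rf(x),\qquad N_rf(x)\le CN_rf(x')\quad\mbox{if }|x-x'|\le r.$$

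Inequalities for $Hv$ can be checked locally, and they are preserved by mollification and by limits in $L^1_\loc(I;\La)$. If $v$ vanishes in $B_\rho(x_0)\times I$, then $Hv=-\int v(y,t)K(y-x)\,dy$ there, and so
\begin{equation}\label{cut}
|Hv|\le C\rho^{-\alpha}N_\rho v(x_0,t)\qquad\mbox{in }B_{\rho/2}(x_0)\times I.
\end{equation}
This controls the error made in cutting off a function outside a ball. Finally, we fix $\phi\in C_c^\infty(B_{3/4})$ with $0\le\phi\le1$ and $\phi=1$ in $B_{1/2}$.

\begin{lemma}\label{test}
If $\zeta\in C^2(\R^n)$ and $|\zeta|+|D^2\zeta|\le w$, then $|L\zeta|\le Cw$. Moreover $L\phi\ge c_1w-C_1\phi$, with $c_1,C_1>0$ depending only on $n,\alpha,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
We have $L\zeta=\frac12\int\Delta_y\zeta\,K(y)\,dy$. For $|y|\le1$ use $|\Delta_y\zeta|\le C|y|^2w$, and for $|y|>1$ use $K\le Cw$ and $w*w\le Cw$. For the second assertion, note that
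$$L\phi\ge h:=\frac12\int\big(\lambda(\Delta_y\phi)_+-\Lambda(\Delta_y\phi)_-\big)|y|^{-n-\alpha}\,dy .$$
The function $h$ is continuous. Where $\phi(x)=0$ we have $h(x)=\lambda\int\phi(y)|x-y|^{-n-\alpha}dy\ge2c_1w(x)$. Hence $\{h\le c_1w\}$ is a compact subset of $\{\phi>0\}$, and it suffices to take $C_1$ large.
\end{proof}

For non-negative solutions, the representation formula in the next theorem is found in \cite{BSV,GQSV,LW}. The duality argument comes from \cite{BPSV}.

\begin{theorem}\label{weakrep}
The conclusions of Theorem \ref{MAIN} hold for every continuous weak solution $u$ in $\R^n\times(0,T)$ which satisfies \eqref{sign}.
\end{theorem}

\begin{proof}
In this proof the constants may depend on $u$, on $T'<T$ and on the test functions. Let $m(t)=\int u(t)\phi$. Since $c_1w\le L\phi+C_1\phi\le Cw$, condition \eqref{sign} gives
$$(e^{C_1t}m)'=e^{C_1t}\int u(t)(L\phi+C_1\phi)\ge c\|u(t)\|-C\qquad\mbox{in }(0,T').$$
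As $m$ is bounded below, $u\in L^1((0,T');\La)$. Therefore $\frac{d}{dt}\int u(t)\theta=\int u(t)L\theta$ is integrable near $t=0$ for each $\theta\in C^\infty_c(\R^n)$, and $u(t)$ tends to a distribution $\mu$ as $t\downarrow0$. By the first condition in \eqref{sign}, $\mu$ is a Radon measure, the convergence is vague, and $\mu_-$ has a locally bounded density. By the second one, $\int w\,d\mu_-<\infty$. If $u\ge0$ then $\mu\ge0$.

Fix $t<T'$ and $0\le\theta\in C_c^\infty(\R^n)$, $\theta\ne0$. The function $\zeta(\cdot,s)=P_{t-s}*\theta$ is smooth for $0\le s\le t$ and solves $\zeta_s=-L\zeta$. By \eqref{P}, $|\zeta|+|D\zeta|+|D^2\zeta|\le Cw$ and $\zeta(\cdot,0)\ge cw$. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(\R^n)$ is radially nonincreasing and equal to $1$ in $B_1$. Testing the equation with $\eta_R\zeta$ between times $s$ and $t$, and letting $s\downarrow0$, we get
$$\int u(t)\theta\eta_R-\int\eta_R\,(P_t*\theta)\,d\mu=\int_0^t\!\!\int u\,\big(L(\eta_R\zeta)-\eta_RL\zeta\big).$$
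By Lemma \ref{test} the last integrand is bounded by $C|u|w$ for $R\ge1$, and it tends to zero pointwise as $R\to\infty$. Monotone convergence for $\mu_+$ and $\mu_-$ now gives $\int w\,d\mu_+<\infty$ and $\int u(t)\theta=\int P_t*\theta\,d\mu$. This proves \eqref{rep}, both sides being continuous in $x$. The measure is unique because, by \eqref{P}, $P_t*\nu\to\nu$ in the sense of distributions whenever $\int w\,d|\nu|<\infty$.

Finally, the singular part $\mu_s$ of $\mu$ is non-negative, and $r^{-n}\mu_s(B_r(x))\to\infty$ as $r\to0$ for $\mu_s$-a.e.\ $x$. By \eqref{P},
$$u(x,t)\ge c\,t^{-n/\alpha}\mu_s(B_{t^{1/\alpha}}(x))-P_t*\mu_-(x),$$
and the last term stays bounded as $t\downarrow0$. So, if $u_0$ is finite everywhere, then $\mu_s=0$ and $d\mu=f\,dx$ with $f\in\La$. By \eqref{P} again, $P_t*f\to f$ at the Lebesgue points of $f$, whence $f=u_0$ a.e.
\end{proof}

We turn to the local estimates. The barrier in the first proof is that of Silvestre \cite{Sil}, and the second proof follows an argument of Caffarelli and Silvestre \cite{CS}. See Kassmann and Weidner \cite{KW} for such estimates in the variational setting. In the rest of this section $g=g(t)$ is non-negative and integrable.

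\begin{lemma}[A weak Harnack inequality]\label{WH}
Let $0<b-a\le2r^\alpha$ and let $0\le v\in L^1_\loc((a,b);\La)$ satisfy $Hv\ge-g$ in $B_r(x_0)\times(a,b)$. Then
$$r^{-\alpha}\int_a^tN_rv(x_0,s)\,ds\le C\Big(v_*(x_0,t)+\int_a^tg\Big),\qquad a<t<b.$$
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $x_0=0$. After adding $\int_a^tg$ to $v$ we may also assume that $g=0$. It is enough to prove, for $a<a'<b'<b$, that
\begin{equation}\label{wh1}
v(x,t)\ge c\int_{a'}^t\|v(s)\|\,ds\qquad\mbox{a.e.\ in }B_{1/2}\times(a',b').
\end{equation}
By mollification we may suppose that $v$ is smooth, that $t\mapsto v(t)\in\La$ is continuous, and that $v_t\ge Lv$ pointwise in $B_{3/4}\times[a',b']$.

By Lemma \ref{test}, $L\phi\ge c_2-C_1\phi$ in $B_1$ for some $c_2>0$. Put $c_0=\min\{\lambda,c_2/\|\phi\|\}$ and let $\beta\ge0$ solve
$$\beta'=c_0\|v(t)\|-C_1\beta,\qquad\beta(a')=0 .$$
We claim that $D:=v-\beta\phi\ge0$, which implies \eqref{wh1}. If not, for small $\eps>0$ the function $D+\eps(t-a')$ has a negative minimum over $\R^n\times[a',b']$, at a point $(x,t)$ with $\phi(x)>0$ and $t>a'$. At this point $D<0$ and $D_t<0$. Since $K(y-x)\ge\lambda w(y)$, we also have
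$$LD(x,t)\ge c_0\int\big(D(y,t)-D(x,t)\big)w(y)\,dy\ge c_0\|v(t)\|-c_2\beta .$$
Hence, at $(x,t)$,
$$v_t-Lv<-c_0\|v(t)\|+c_2\beta+\big(c_0\|v(t)\|-C_1\beta\big)\phi-\beta(c_2-C_1\phi)\le0,$$
a contradiction.
\end{proof}

\begin{lemma}\label{sup}
Let $J\supset[t_0-r^\alpha,t_0]$ be an open interval. If $0\le v\in L^1_\loc(J;\La)$ is continuous in $B_r(x_0)\times J$ and $Hv\le g$ there, then
$$v(x_0,t_0)\le C\int_{t_0-r^\alpha}^{t_0}\big(r^{-\alpha}N_rv(x_0,s)+g(s)\big)\,ds .$$
\end{lemma}

\begin{proof}
Assume that $r=1$ and $z_0=0$, and call the last integral $X$. Let $d(x,t)=\min\{\frac12-|x|,(t+\frac12)^{1/\alpha}\}$ and let $z_1$ maximize $d^{n+\alpha}v$ in $\overline B_{1/2}\times[-\frac12,0]$. We may suppose that the maximum is positive. Put $\rho=\theta d(z_1)$ with $0<\theta<1$. In $B_\rho(x_1)\times(t_1-\rho^\alpha,t_1]$ we have $v\le M:=(1+\sigma)v(z_1)$, where $\sigma=\sigma(\theta,n,\alpha)\to0$ as $\theta\to0$. For these times the function $V=M-v\chi_{B_\rho(x_1)}$ is non-negative. By \eqref{cut},
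$$HV\ge-g-C\rho^{-n-\alpha}\|v(t)\|\qquad\mbox{in }B_{\rho/2}(x_1)\times(t_1-\rho^\alpha,t_1).$$
Also $N_{\rho/2}V(x_1,t)\ge cM$, because $V=M$ outside $B_\rho(x_1)$. Lemma \ref{WH} with radius $\rho/2$ and $t\uparrow t_1$ gives
$$c\,v(z_1)\le\sigma v(z_1)+C\rho^{-n-\alpha}X .$$
Choosing $\theta$ so that $\sigma\le c/2$, we find $d(0)^{n+\alpha}v(0)\le d(z_1)^{n+\alpha}v(z_1)\le CX$.
\end{proof}

In the next lemma the conclusion holds on a larger ball than the one where the differential inequality is assumed. This will be essential.

\begin{lemma}\label{asym}
Let $U$ be bounded and measurable in $\R^n\times I$, let $z_0\in\R^n\times I$ and $M=U^*(z_0)$. Suppose that $z_j\to z_0$, $0<r_j\to0$, $U^*(z_j)\to M$, and that $HU\le g$ in $B_{r_j}(x_j)\times(t_j-r_j^\alpha,t_j+r_j^\alpha)$. Then
$$\fint_{t_j-r_j^\alpha}^{t_j}\fint_{B_{3r_j}(x_j)}|U-M|\,dx\,dt\to0 .$$
\end{lemma}

\begin{proof}
Given $\eps>0$, take $\delta>0$ such that $U\le M+\eps$ a.e.\ in $B_\delta(x_0)\times(t_0-\delta,t_0+\delta)$. For these times $W=(M+\eps-U)\chi_{B_\delta(x_0)}$ is non-negative a.e. By \eqref{cut}, for large $j$ we have $HW\ge-g-C'$ in the $j$-th cylinder, with $C'$ independent of $j$. Since $W_*(z_j)\to\eps$, Lemma \ref{WH} shows that the mean of $W$ over $B_{3r_j}(x_j)\times(t_j-r_j^\alpha,t_j)$ is at most $C\eps+o(1)$. On this set $|U-M|\le W+\eps$ a.e.
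\end{proof}

\begin{corollary}\label{cont}
If $U$ is bounded and $|HU|\le g$ in an open set $O$, then $U$ agrees a.e.\ in $O$ with a continuous function.
\end{corollary}

\begin{proof}
Lemma \ref{asym}, applied to $U$ and to $-U$ with $z_j=z_0$, gives $U^*=U_*$ in $O$. This function is both upper and lower semicontinuous, and $U_*\le U\le U^*$ a.e.
\end{proof}

\section{Continuity and uniqueness for positive pointwise solutions}\label{s3}

The core of Theorem \ref{MAIN} is the following local result. A \emph{cylinder} is a product $B\times I$ of an open ball and a bounded open interval.

\begin{theorem}\label{Th2}
Let $B\times I$ be a cylinder, $\Sigma$ a countable set and $0\le g\in L^1(I)$. Let $v\ge0$ be a Carath\'eodory function on $\R^n\times I$ such that, for all $x\in B$ and $t\in I\setminus\Sigma$,
\begin{equation}\label{ineq}
v(t)\in\La,\quad v_t(x,t)\mbox{ and }Lv(x,t)\mbox{ exist},\quad |v_t(x,t)-Lv(x,t)|\le g(t).
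\end{equation}
Then $v$ is continuous in $B\times I$.
\end{theorem}

Here and below $g$ is real-valued and $\Sigma$ is countable. The proof needs several lemmas. We first show that, where a function is continuous, pointwise inequalities imply weak ones. The use of sup-convolutions for this purpose is classical, see \cite{I}.

\begin{lemma}\label{core}
Let $V\in C_c(\R^{n+1})$ and let $g\in L^1(I)$ have any sign. If $V_t$ and $LV$ exist and $V_t-LV\le g(t)$ at every point of $B\times(I\setminus\Sigma)$, then $HV\le g$ in $B\times I$.
\end{lemma}

\begin{proof}
By the Vitali--Carath\'eodory theorem, $g$ is an $L^1$ limit of lower semicontinuous functions $\tilde g\ge g$. For such a $\tilde g$, the function $W=V-\int_{I\cap(-\infty,t)}\tilde g$ is bounded and uniformly continuous, and
\begin{equation}\label{dini}
\limsup_{h\downarrow0}\frac{W(x,t)-W(x,t-h)}h\le LW(x,t)\qquad\mbox{in }B\times(I\setminus\Sigma).
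\end{equation}
It suffices to prove that $HW\le0$ in $B\times I$.

We claim that, if $q$ is a quadratic polynomial and $W-q$ has a global maximum at $z'=(x',t')\in B\times I$, then
\begin{equation}\label{touch}
q_t(z')\le\frac12\int\Delta_yW(z')K(y)\,dy .
\end{equation}
Adding $|z-z'|^2$ and a constant to $q$, we may assume that $W-q\le-|z-z'|^2$, with equality at $z'$. For $\gamma>0$ let $t_\gamma$ be the first time at which the continuous function $\max_x(W-q)(x,t)$ equals $-\gamma$, and let $x_\gamma$ be a maximum point at that time. Then $|z_\gamma-z'|^2\le\gamma$. The times $t_\gamma$ are distinct, so $t_\gamma\notin\Sigma$ along some sequence $\gamma\to0$. We have $\Delta_yW(z_\gamma)\le C'\min\{|y|^2,1\}$, with $C'$ independent of $\gamma$. The choice of $t_\gamma$ and \eqref{dini} give
$$q_t(z_\gamma)\le LW(z_\gamma)=\frac12\int\Delta_yW(z_\gamma)K(y)\,dy .$$
Now \eqref{touch} follows from Fatou's lemma.

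The functions $W^\eps(z)=\max_{z'}\big(W(z')-|z-z'|^2/\eps\big)$ are bounded and Lipschitz, and they tend to $W$ uniformly as $\eps\to0$. If $z'$ is a maximum point for $z$, then
$$\Delta_yW^\eps(z)\ge\Delta_yW(z'),\qquad\Delta_yW^\eps(z)\ge-2|y|^2/\eps,$$
and $W^\eps_t(z)=2(t'-t)/\eps$ whenever this derivative exists. Let $0\le\psi\in C_c^\infty(B\times I)$. For small $\eps$ and $z$ in the support of $\psi$ we have $z'\in B\times I$. So \eqref{touch}, with $q=|\cdot-z|^2/\eps$, yields $W^\eps_t\le\frac12\int\Delta_yW^\eps K(y)\,dy$ a.e.\ on this support. We multiply by $\psi$ and integrate. The lower bound for $\Delta_yW^\eps$ allows us to use Tonelli's theorem and to move $\Delta_y$ onto $\psi$. We obtain $\langle HW^\eps,\psi\rangle\le0$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{weak}
Let $v$ be a Carath\'eodory function on $\R^n\times I$ with $\sup_I\|v_-(t)\|<\infty$. If $v$ satisfies \eqref{ineq} and is continuous in $B\times I$, then $v\in L^1_\loc(I;\La)$ and $|Hv|\le g$ in $B\times I$.
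\end{lemma}

\begin{proof}
Fix a cylinder $B'\times I'\Subset B\times I$. Take $\eta\in C_c^\infty(B)$ and $\eta_0\in C_c^\infty(I)$, with values in $[0,1]$, equal to $1$ near $\overline{B'}$ and $\overline{I'}$ respectively. Let $V=\eta\eta_0v$. In $B'\times(I'\setminus\Sigma)$,
$$|V_t-LV-f|\le g,\qquad f(x,t):=\int(1-\eta(y))v(y,t)K(y-x)\,dy,$$
and $c'\|v(t)\|-C'\le f$, $|f|\le C'\|v(t)\|$, with positive constants independent of $(x,t)$. By Lemma \ref{core} applied to $-V$,
$$HV\ge c'\min\{\|v(t)\|,k\}-C'-g\qquad\mbox{in }B'\times I'$$
for every $k$. Testing with a fixed function and letting $k\to\infty$, we see that $\|v(t)\|$ is locally integrable in $I'$. Since $I'$ is arbitrary, $v\in L^1_\loc(I;\La)$.

For $t\notin\Sigma$ the function $f(\cdot,t)$ is continuous in $\overline{B'}$, as one sees by approximating $v(t)$ in $\La$ with functions in $C_c(\R^n)$. Let $\omega_\delta(t)$ be its modulus of continuity at scale $\delta$. Then $\omega_\delta\le2C'\|v(t)\|$, so $\omega_\delta\to0$ in $L^1(I')$ as $\delta\to0$. On each ball $B_\rho(x_1)\subset B'$ with $\rho\le\delta$, Lemma \ref{core} gives
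$$HV\le g+f(x_1,\cdot)+\omega_\delta\le g+f+2\omega_\delta\qquad\mbox{in }B_\rho(x_1)\times I'.$$
Hence $HV\le g+f$ in $B'\times I'$, which means that $Hv\le g$ there. The lower bound is obtained in the same way.
\end{proof}

Next we study functions which are under control outside a relatively closed subset $Z$ of a cylinder $Q=B\times I$. A cylinder is \emph{free} if it is contained in $Q\setminus Z$. We say that $v$ is \emph{regular off $Z$} if it is a non-negative Carath\'eodory function on $\R^n\times I$, it is continuous in $Q\setminus Z$, and there is $0\le g\in L^1(I)$ such that
$$v\in L^1_\loc(J;\La)\quad\mbox{and}\quad|Hv|\le g\mbox{ in }B'\times J,\qquad\mbox{for every free cylinder }B'\times J .$$

\begin{lemma}\label{top}
Let $v$ be regular off $Z$ and let $B_r(y)\times(a,b)$ be free, with $a,b\in I$. Then $v\in L^1((a,b);\La)$, and $v$ is bounded on compact subsets of $B_r(y)\times(a,b]$. Moreover, the function $m(t)=\int v(y+r\xi,t)\phi(\xi)\,d\xi$ satisfies, for $a<s<b$,
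\begin{align}
m(s)&\le C\Big(m(b)+\int_s^bg\Big)&&\mbox{if }b-s\le r^\alpha,\label{m1}\\
m(s)&\le C\Big(v(y,b)+\int_s^bg\Big)&&\mbox{if }b-s=r^\alpha.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{WH} and the continuity of $v(y,\cdot)$,
\begin{equation}\label{m3}
r^{-\alpha}\int_s^tN_rv(y,\tau)\,d\tau\le C\Big(v(y,t)+\int_s^tg\Big)\qquad\mbox{if }a\le s<t\le b,\ t-s\le r^\alpha .
\end{equation}
So $v\in L^1((a,b);\La)$. Lemma \ref{sup}, with a small fixed radius, gives the stated boundedness for $t<b$, and continuity in $t$ extends it to $t=b$. By dominated convergence $m$ is continuous in $(a,b]$. By Lemma \ref{test} and scaling, $m'\ge-Cr^{-\alpha}m-Cg$ in the sense of distributions. Therefore $m(s)\le C(m(t)+\int_s^tg)$ for $s\le t\le\min\{b,s+r^\alpha\}$. Taking $t=b$ gives \eqref{m1}. Averaging over $t\in(s,b)$, and using $m\le CN_rv(y,\cdot)$ and \eqref{m3}, gives \eqref{m2}.
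\end{proof}

\begin{lemma}[An upper bound near the singular set]\label{bound}
Let $v$ be regular off $Z$. Suppose that there are $k,r_0>0$ such that, for every $(x,t)\in Z$,
\begin{equation}\label{cross}
\fint_{B_r(x)}v(t)\le k\quad\mbox{for }0<r\le r_0,\qquad\qquad v(x,s)\le k\quad\mbox{for }s\in I.
\end{equation}
Then $\limsup_{z\to z_0}v(z)\le Ck$ for every $z_0\in Z$.
\end{lemma}

\begin{proof}
Assume that $z_0=0$. Take $\rho\le r_0/2$ so small that $\overline B_{3\rho}\times\overline J\subset Q$, where $J=(-3\rho^\alpha,3\rho^\alpha)$, and that $\int_Jg\le k$. Let $E$ be the projection of $Z\cap(\overline B_{3\rho}\times\overline J)$ onto $\R^n$. It is compact, it contains $0$, and $v\le k$ in $E\times I$. If $B_\rho\subset E$ there is nothing to prove. Otherwise there is a free cylinder with time interval $J$, and $v\in L^1(J;\La)$ by Lemma \ref{top}.

We first extend the bound for the averages from $Z$ to the vertical lines through $Z$. Let $y\in E\cap B_{2\rho}$, $|s|<2\rho^\alpha$ and $r\le\rho$, and define $m$ as in Lemma \ref{top}. We claim that $m(s)\le Ck$.

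Suppose that $\overline B_r(y)\times[s,s+r^\alpha]$ does not meet $Z$. Then $B_r(y)\times(a,s+r^\alpha)$ is free for some $a<s$, and the claim follows from \eqref{m2}. In the opposite case, let $(y',b)$ be a point of the intersection with $b$ minimal. Then
$$m(b)\le C\fint_{B_{2r}(y')}v(b)\le Ck .$$
This is the claim if $b=s$. If $b>s$, then $B_r(y)\times(a,b)$ is free for some $a<s$, and we use \eqref{m1}.

The claim gives $\int_{B_r(y)}v(s)\le Ckr^n$ for $r\le\rho/2$. We split $B_{\rho/2}(y)$ into dyadic annuli and estimate the contribution of its complement by $\|v(s)\|$. This gives
$$N_rv(y,s)\le Ck+C_\rho r^\alpha\|v(s)\|,\qquad r\le\rho/2,$$
where $C_\rho$ depends also on $\rho$.

Now let $|x|<\rho/2$, $x\notin E$ and $|t|<\rho^\alpha$. Let $y$ be a point of $E$ nearest to $x$ and $r=|x-y|\le|x|$. The cylinder $B_r(x)\times J$ is free and $N_rv(x,s)\le CN_rv(y,s)$. Lemma \ref{sup} yields
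$$v(x,t)\le Ck+C_\rho\int_{t-r^\alpha}^t\|v(s)\|\,ds .$$
The last term tends to $0$ as $(x,t)\to0$.
\end{proof}

The existence of the principal value will be used through the averages
$$A_rf(x)=\Big(\int_{r<|y|<2r}K(y)\,dy\Big)^{-1}\int_{r<|y|<2r}f(x+y)K(y)\,dy .$$
If $f\in\La$ and $Lf(x)$ exists, then the integrals $\int_{|y|>r}(f(x+y)-f(x))K(y)\,dy$ are bounded for $0<r\le2$. Subtracting those with radii $r$ and $2r$, we get
\begin{equation}\label{A1}
\sup_{0<r\le1}r^{-\alpha}|A_rf(x)-f(x)|<\infty .
\end{equation}
By \eqref{K}, for $f\ge0$ we also have
\begin{equation}\label{A2}
c\,A_rf(x)\le\fint_{B_{2r}(x)}f\le C\sup_{0<\rho\le r}A_\rho f(x).
\end{equation}

\begin{lemma}[Removability]\label{remov}
Let $F$ be a relatively closed subset of a cylinder $Q=B\times J$, and let $0\le g\in L^1(J)$. Let $W$ be bounded and measurable in $\R^n\times J$, and Lipschitz in $t$ uniformly in $x$. Suppose that
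\begin{itemize}
\item[a)] $W$ is continuous and $HW\le g$ in $Q\setminus F$;
\item[b)] $\lim_{r\to0}A_rW(z)=W(z)\le0$ for every $z\in F$.
\end{itemize}
Then $H(W_+)\le g$ in $Q$.
\end{lemma}

\begin{proof}
For every real $\eps$ we have $H\big((W-\eps)_+\big)\le g$ in $Q\setminus F$. This is Kato's inequality. It follows by mollifying $W$ and using $L\Phi(f)\ge\Phi'(f)Lf$ for smooth convex functions $\Phi$, with $0\le\Phi'\le1$, which approximate $(\cdot-\eps)_+$.

Fix $\eps>0$, put $U=(W-\eps)_+$, and let $F_\eps$ be the closure in $Q$ of $\{z\in F:W^*(z)>\eps\}$. If $\eps'>\eps$, the non-negative function $(W-\eps')_+$ vanishes a.e.\ near each point of $F\setminus F_\eps$, so $H\big((W-\eps')_+\big)\le0$ near such a point. Letting $\eps'\downarrow\eps$, we conclude that
\begin{equation}\label{offF}
HU\le g\qquad\mbox{in }Q\setminus F_\eps .
\end{equation}
It remains to show that $F_\eps$ is empty, since we can then let $\eps\to0$.

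Suppose that $F_\eps\ne\emptyset$. Each $A_rW$ is continuous. Hence the sets
$$\{z\in F_\eps:\ A_rW(z)\le\eps/2\mbox{ for all }r\le1/i\},\qquad i\in\mathbb N,$$
are closed in $F_\eps$, and they cover it by b). By Baire's theorem there are $r_0>0$ and an open set $O\subset Q$ meeting $F_\eps$ such that
\begin{equation}\label{small}
A_rW\le\eps/2\quad\mbox{on }F_\eps\cap O,\qquad 0<r\le r_0 .
\end{equation}
Choose $z_0\in F_\eps\cap O$ with $M:=W^*(z_0)>\eps$, and points $z_j\to z_0$ with $W(z_j)\to M$. For large $j$ we have $z_j\notin F$ by b). Thus $W$ is continuous at $z_j$, and $U^*(z_j)\to M-\eps=U^*(z_0)$. For large $j$ the minimum
$$r_j=\min_{(y,s)\in F_\eps}\max\{|y-x_j|,\ |s-t_j|^{1/\alpha}\}$$
is attained at a point $(y_j,s_j)\in F_\eps\cap O$, and $0<r_j\to0$.

By \eqref{offF} and Lemma \ref{asym}, the mean of $|U-(M-\eps)|$ over $B_{3r_j}(x_j)\times(t_j-r_j^\alpha,t_j)$ tends to zero. As $M>\eps$ and $W$ is bounded, so does the mean of $|W-M|$. Since $W$ is Lipschitz in $t$, it follows that
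$$\fint_{B_{3r_j}(x_j)}|W(x,s_j)-M|\,dx\to0 .$$
But $B_{2r_j}(y_j)\subset B_{3r_j}(x_j)$, so $A_{r_j}W(y_j,s_j)\to M$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $Z$ be the set of points of $B\times I$ which have no neighborhood where $v$ is continuous. It is relatively closed, and $v$ is regular off $Z$ by Lemma \ref{weak}. We assume that $Z\neq\emptyset$ and look for a contradiction.

\medskip
\emph{Step 1. Choice of a portion of $Z$.} For $k\in\mathbb N$ consider the following conditions on a point $(x,t)$:
\begin{align}
v(x,s)&\le k&&\mbox{for }s\in I,\ |s-t|\le1/k,\label{g1}\\
|v(x,s)-v(x,t)|&\le k|s-t|&&\mbox{for }s\in I,\ |s-t|\le1/k,\label{g2}\\
|A_rv(x,t)-v(x,t)|&\le kr^\alpha&&\mbox{for }0<r\le1.\label{g3}
\end{align}
Let $G_k$ be the set of points of $Z$ satisfying all three. For $\tau\in\Sigma$, let $G_{k,\tau}$ be the set of points $(x,\tau)\in Z$ satisfying \eqref{g1}. By \eqref{ineq}, \eqref{A1} and continuity in $t$, these countably many sets cover $Z$. By Baire's theorem one of them, say $G$, is dense in a relatively open part of $Z$. Thus there is a cylinder $Q_0=B_0\times I_0\Subset B\times I$, with $|I_0|\le1/k$, such that
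$$Z_0:=Z\cap Q_0\ne\emptyset\qquad\mbox{and}\qquad G\cap Q_0\mbox{ is dense in }Z_0 .$$
These properties persist when $Q_0$ is shrunk around a point of $Z_0$. If $G=G_{k,\tau}$, then $Z_0\subset\{t=\tau\}$.

\medskip
\emph{Step 2. We may assume that $v$ is bounded in a neighborhood of $\overline{Q_0}$.} We check \eqref{cross} in $Q_0$, with some constant in place of $k$.

If $G=G_{k,\tau}$, then Lemma \ref{top}, applied to $Q_0\cap\{t<\tau\}$, shows that $v(\tau)$ is locally bounded in $B_0$. After shrinking $B_0$ we get the first bound in \eqref{cross}. If $G=G_k$, then \eqref{g1}, \eqref{g3} and \eqref{A2} give $\fint_{B_r(x)}v(t)\le Ck$ for $r\le1$ and $(x,t)\in G$. By Fatou's lemma this average is lower semicontinuous in $(x,t)$, so the bound holds on $Z_0$. By \eqref{A1} and \eqref{A2} it follows that $v\le Ck$ at the points of $Z_0$ with $t\notin\Sigma$.

Now let $(x,t)\in Z_0$ and $s\in I_0\setminus\Sigma$. If $(x,s)\in Z$, then $G=G_k$ and we have just seen that $v(x,s)\le Ck$. If $(x,s)\notin Z$, take points $z_j\in G\cap Q_0$ tending to $(x,t)$. Then $v(x,s)=\lim v(x_j,s)\le k$ by \eqref{g1}. By continuity in time, $v(x,s)\le Ck$ for all $s\in I_0$. So Lemma \ref{bound} applies, and it suffices to shrink $Q_0$ once more.

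\medskip
\emph{Step 3. The case $G=G_{k,\tau}$.} The parts of $Q_0$ above and below $\{t=\tau\}$ are free, so $v\in L^1(I_0;\La)$ by Lemma \ref{top}. For $0\le\psi\in C_c^\infty(Q_0)$ the function $t\mapsto\int v\psi\,dx$ is continuous, by Step 2 and dominated convergence. Hence, if we cut off $\psi$ near $t=\tau$, the two boundary terms cancel in the limit. Therefore $|Hv|\le g$ in the whole of $Q_0$. By \eqref{cut} and Corollary \ref{cont}, applied locally to $v\chi_{B_0}$, the function $v$ agrees a.e.\ in $Q_0$ with a continuous function. The two agree everywhere for $t\ne\tau$, where $v$ is continuous, and then for $t=\tau$ by continuity in time. This contradicts $Z_0\ne\emptyset$.

From now on $G=G_k$.

\medskip
\emph{Step 4. Oscillation on the vertical lines through $Z_0$.} By Step 2 and dominated convergence, $A_rv$ is continuous in $Q_0$ for all small $r$. For small $r,r'$, the inequality $|A_rv-A_{r'}v|\le k(r^\alpha+r'^\alpha)$ therefore extends from $G\cap Q_0$ to $Z_0$. So there is a continuous function $\ell$ on $Z_0$ such that
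\begin{equation}\label{ell}
|A_rv-\ell|\le kr^\alpha\quad\mbox{on }Z_0,\mbox{ for all small }r .
\end{equation}
By \eqref{A1} and \eqref{g3}, $\ell=v$ at the points of $Z_0$ with $t\notin\Sigma$ and at those of $G\cap Q_0$.

Fix any point of $Z_0$, take it as the origin, and put
$$S^\pm=\lim_{\delta\to0}\ \sup_{|z|<\delta}\big(v(z)-\ell(0)\big)_\pm<\infty .$$
We shall prove that $S^+=S^-=0$. Then $v$ is continuous at every point of $Q_0$, which is the desired contradiction.

For small $\delta>0$ let $Z_\delta=Z\cap(\overline B_\delta\times[-\delta,\delta])$, let $E_\delta$ be its projection onto $\R^n$, and let
$$\omega(\delta)=2k\delta+\max_{Z_\delta}|\ell-\ell(0)| .$$
Then $\omega(\delta)\to0$ as $\delta\to0$, and we claim that
\begin{equation}\label{lines}
|v-\ell(0)|\le\omega(\delta)\qquad\mbox{on }E_\delta\times[-\delta,\delta].
\end{equation}
Let $(x,t)\in Z_\delta$ and $|s|\le\delta$. By continuity in time we may assume that $s\notin\Sigma$. If $(x,s)\in Z$, then $v(x,s)=\ell(x,s)$. Otherwise take $z_j\in G\cap Q_0$ tending to $(x,t)$. By \eqref{g2},
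$$|v(x,s)-\ell(x,t)|=\lim_j|v(x_j,s)-v(x_j,t_j)|\le2k\delta .$$
This proves \eqref{lines}.

If $B_\delta\subset E_\delta$ for all small $\delta$, then \eqref{lines} gives $S^\pm=0$. Otherwise there is a free cylinder with time interval $(-\delta_0,\delta_0)$ for some small $\delta_0$, and $v\in L^1((-\delta_0,\delta_0);\La)$ by Lemma \ref{top}. For $\delta<\delta_0$ we set
$$V=(v-\ell(0))\chi_{B_\delta},\qquad Q_\delta=B_{\delta/2}\times(-\delta,\delta).$$
The function $V$ is a bounded Carath\'eodory function on $\R^n\times(-\delta,\delta)$. By \eqref{cut} there is $0\le g_\delta\in L^1(-\delta,\delta)$ such that
\begin{equation}\label{HV}
|HV|\le g_\delta\qquad\mbox{in }Q_\delta\setminus Z .
\end{equation}

\medskip
\emph{Step 5. We have $S^+\le CS^-$ and $S^-\le CS^+$.} Given $\eps>0$, choose $\delta$ so small that $\omega(\delta)<\eps$ and $\widetilde V:=V+S^-+\eps\ge0$ in $\R^n\times(-\delta,\delta)$. By \eqref{HV}, $\widetilde V$ is regular off $Z\cap Q_\delta$ in $Q_\delta$. Let $(x,t)\in Z\cap Q_\delta$. By \eqref{lines} and \eqref{ell},
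$$\widetilde V(x,s)\le S^-+2\eps\quad\mbox{for }|s|<\delta,\qquad A_r\widetilde V(x,t)\le S^-+2\eps\quad\mbox{for }r\le r_0,$$
with $r_0>0$ independent of $(x,t)$. From \eqref{A2} and Lemma \ref{bound} we get $S^+\le C(S^-+2\eps)$. Since $C$ does not depend on $\delta$ or $g_\delta$, we may let $\eps\to0$. The same argument applied to $-V$ gives the other inequality.

\medskip
\emph{Step 6. One of $S^+$, $S^-$ vanishes.} Suppose not, and fix $\delta$ with $\omega:=\omega(\delta)<\min\{S^+,S^-\}$. Let $V^h$ and $g_\delta^h$ be the mollifications of $V$ and $g_\delta$ \emph{in time only}, defined for $t\in J_h=(-\delta+h,\delta-h)$. We check the hypotheses of Lemma \ref{remov} for
$$Q=B_{\delta/2}\times J_h,\qquad F=(E_\delta\cap B_{\delta/2})\times J_h,\qquad W=V^h-\omega .$$
The function $W$ is bounded and uniformly Lipschitz in $t$. Condition a) holds with $g_\delta^h$ by \eqref{HV}, because $(B_{\delta/2}\setminus E_\delta)\times(-\delta,\delta)$ does not meet $Z$. By \eqref{lines}, $W\le0$ on $F$. Finally, for each $x\in B_{\delta/2}$, \eqref{A1} gives $A_rV(x,s)\to V(x,s)$ for all $s\notin\Sigma$. By dominated convergence $A_rW\to W$ at every point of $Q$, so b) holds.

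Hence $H\big((V^h-\omega)_+\big)\le g_\delta^h$ in $Q$. Letting $h\to0$, we find that $U=(V-\omega)_+$ satisfies $HU\le g_\delta$ in $Q_\delta$. By \eqref{lines}, $V$ is continuous at each point of $Q_\delta$ where $V>\omega$. Therefore $U^*(0)=S^+-\omega>0$. Lemma \ref{asym} with $z_j=0$ shows that the proportion of $B_r\times(-r^\alpha,0)$ occupied by $\{V>0\}$ tends to $1$ as $r\to0$. Applied to $-V$, the argument gives the same conclusion for $\{V<0\}$, which is absurd.

By Steps 5 and 6, $S^+=S^-=0$, and the proof is complete.
\end{proof}

One point remains. In the principal value \eqref{eq}, a divergence at infinity could in principle be compensated by one at the origin. The next lemma excludes this.

\begin{lemma}\label{tail}
Let $f:\R^n\to\R$ be measurable, with $f_-\in\La$. If $Lf(x)$ exists for every $x$, then $f\in\La$.
\end{lemma}

\begin{proof}
The function $f$ is integrable on every annulus, hence locally integrable. For $j\ge2$ let
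$$\kappa_j=\int_{1/j<|y|<j}K(y)\,dy,\qquad f_j(x)=\frac1{\kappa_j}\int_{1/j<|y|<j}f(x+y)K(y)\,dy .$$
Then $f_j$ is continuous, $\kappa_j\uparrow\infty$, and $\kappa_j|f_j(x)-f(x)|$ is bounded in $j$ for each $x$. So the closed sets $\{x:|f_i(x)-f_j(x)|\le k/\kappa_j\mbox{ for all }i\ge j\ge2\}$, $k\in\mathbb N$, cover $\R^n$. One of them contains a closed ball, with center $x_0$ say. On this ball $f_j\to f$ uniformly, and $f$ is continuous.

For large $M$, the minimum of $f+M|x-x_0|^2$ over the ball is attained at an interior point $x_1$. Thus $\Delta_yf(x_1)\ge-2M|y|^2$ for $|y|$ less than some $\rho>0$. The contribution of $\{\eps<|y|<\rho\}$ to the integral in \eqref{eq} at $x_1$ is therefore bounded below as $\eps\to0$. Hence $\int_{\rho<|y|<1/\eps}f(x_1+y)K(y)\,dy$ is bounded above, and $f_+\in\La$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Let $u$ be a pointwise solution outside a countable set $\Sigma$, and assume \eqref{sign}, which includes the case $u\ge0$. By Lemma \ref{tail}, $u(t)\in\La$ for $t\notin\Sigma$. Given $R>0$ and $T'<T$, take $M\ge0$ with $u\ge-M$ in $B_{2R}\times(0,T')$, and let $v=(u+M)_+$. The difference $v-(u+M)$ vanishes in $B_{2R}\times(0,T')$ and lies between $0$ and $u_-$. So, for $x\in B_R$ and $t\in(0,T')\setminus\Sigma$,
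$$|v_t-Lv|\le C_R\sup_{0<s<T'}\|u_-(s)\| .$$
By Theorem \ref{Th2}, $v$ is continuous in $B_R\times(0,T')$. Thus $u$ is continuous in $\R^n\times(0,T)$. By Lemma \ref{weak} with $g=0$ it is a weak solution, and Theorem \ref{weakrep} applies.
\end{proof}

\section{Further results}\label{s4}

We finish by examining the hypotheses that remain in Theorem \ref{MAIN}. In this section $L=-(-\Delta)^{\alpha/2}$. The admissible Borel sets of exceptional times can be described completely.

\begin{proposition}
Let $\Sigma\subset(0,T)$ be a Borel set. Every non-negative pointwise solution outside $\Sigma$ has the form \eqref{rep} if and only if $\Sigma$ is countable.
\end{proposition}

\begin{proof}
One implication is Theorem \ref{MAIN}. An uncountable Borel set contains a compact set which carries a probability measure $\sigma$ without atoms. The function $u(x,t)=\sigma((0,t])$ is then a continuous pointwise solution outside $\Sigma$. It vanishes for small $t$ but not identically, so it does not have the form \eqref{rep}.
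\end{proof}

In space not even one exceptional point is allowed, and some lower bound is indispensable.

\begin{proposition}
For every $n\ge1$ and $0<\alpha<2$ there are nonzero Carath\'eodory functions on $\R^n\times(0,T)$ of each of the following kinds:
\begin{itemize}
\item[i)] $u\ge0$, the equation holds everywhere, and $u(x,t)\to0$ as $t\downarrow0$ for all $x\ne0$;
\item[ii)] $u\ge0$, the equation holds whenever $x\neq0$, and $u(x,t)\to0$ as $t\downarrow0$ for all $x$;
\item[iii)] the equation holds everywhere, and $u(x,t)\to0$ as $t\downarrow0$ for all $x$.
\end{itemize}
\end{proposition}

\begin{proof}
For i) take $u=P_t$.

For ii) take $u(x,t)=\int_0^tP_s(x)\,ds$ for $x\neq0$, and $u(0,t)=0$. Then $u(t)$ is integrable, with Fourier transform $|\xi|^{-\alpha}(1-e^{-t|\xi|^\alpha})$. This is a symbol of order $-\alpha$ for $|\xi|\ge1$, so $u(t)$ is smooth away from the origin. Moreover $Lu(t)=P_t-\delta_0$ in the sense of distributions. Hence $Lu=P_t=u_t$ for $x\ne0$.

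For iii) take $u=\partial_{x_1}P_t$. By the formula for the Fourier transform of a radial function, $u(x,t)=-2\pi x_1P^{(n+2)}_t(x,0,0)$, where $P_t^{(n+2)}$ is the heat kernel in dimension $n+2$. Thus $u(0,t)=0$, and $|u(x,t)|\le Ct|x|^{-n-\alpha-1}$ by \eqref{P}.
\end{proof}

\begin{remark}\label{local}
For $\alpha=2$, the operator which corresponds to the principal value is the mean value Laplacian $\lim_{r\to0}2(n+2)r^{-2}\big(\fint_{B_r(x)}f-f(x)\big)$. For this operator Theorem \ref{MAIN} is false: the bounded discontinuous function $1+\operatorname{sgn}x_1$, with $\operatorname{sgn}0=0$, is a non-negative stationary pointwise solution. What fails is Lemma \ref{asym}, and with it Lemma \ref{remov}, because a local equation gives no information outside the ball where it holds.
\end{remark}

\begin{remark}
If $1<\alpha<2$, the second condition in \eqref{sign} is not sufficient by itself. Indeed, let $u(x)=x_1|x|^{\alpha-n-2}$, with $u(0)=0$. This function belongs to $\La$ and is a multiple of a derivative of the fundamental solution of $L$, so $Lu(x)=0$ for $x\ne0$. Also $Lu(0)=0$ by symmetry. Hence $u$ is a discontinuous stationary pointwise solution. For $\alpha\le1$ this function is not locally integrable, and we do not know whether the first condition in \eqref{sign} is then needed for \eqref{rep}.
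\end{remark}

\end{document}
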